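# The decay of the characteristic function does not determine the minimax rate in density deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study density deconvolution on $\mathbb R^d$ under $\mathbb L_p$-loss over bounded anisotropic Nikol'skii classes. The known upper bounds use only the modulus of the characteristic function of the noise, while the known lower bounds need further assumptions. Lepski and Willer asked whether these can be weakened or removed. We prove that they cannot be removed. The Gaussian or Laplace characteristic function can be multiplied by a factor uniformly close to 1 so that deconvolution becomes, up to logarithms, as easy as estimation without noise. For ordinary smooth noise with polynomial tails we find the exact range of minimax exponents. All of them occur in one family of noise densities having the same Fourier modulus. On the other hand, finiteness of all moments suffices for the classical exponent. The upper bounds are attained adaptively.

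## 1. Introduction

We observe
$$Z_i=X_i+Y_i,\qquad i=1,\dots,n,$$
where all the vectors are independent, the $X_i$ have an unknown density $f$ on $\mathbb R^d$, and the $Y_i$ have a known law $G$. We write $g$ for the density of $G$ when it exists, and $\check G(t)=\int e^{-i\langle t,x\rangle}G(dx)$. For probability densities, the convolution structure density model of Lepski and Willer (2017b,c) is the case $G=(1-\alpha)\delta_0+\alpha g$.

The decay of $|\check G|$ is usually taken to determine the difficulty of the problem: polynomial decay slows the polynomial rate, and exponential decay makes it logarithmic. We show that this description of the minimax risk is false without conditions on the tails of the noise, and we determine how the tails enter.

### 1.1. Adaptive estimation

Let $1<p<\infty$, and let $\mathbb F$ be one of the Nikol'skii classes of Section 2.1. The minimax risk is
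$$\mathcal R_n(G)=\inf_{\tilde f}\sup_{f\in\mathbb F}\big(\mathbb E_f\|\tilde f-f\|_p^p\big)^{1/p}.$$
We say that $G$ *has exponent* $\rho$ if, for some $c,C>0$ and all large $n$,
$$c\,n^{-\rho}\le \mathcal R_n(G)\le(\ln n)^C n^{-\rho}.$$
The exponent is *attained adaptively* if the upper bound is achieved, for all $\mathbb F$ and $p$, by one estimator depending only on $G$ and $n$. We do not optimize the power of the logarithm.

### 1.2. Historical notes

**Direct and partially contaminated observations.** Goldenshluger and Lepski (2014) found the rates without noise, up to logarithms. They split into a tail, a dense and a sparse zone. Partial contamination was introduced by Hesse (1995). Lepski and Willer (2017c) showed that it leaves these rates unchanged when $\inf|\check G|>0$.

**Deconvolution.** The division into ordinary smooth and supersmooth noise goes back to Carroll and Hall (1988), Zhang (1990) and Fan (1991); see also Meister (2009). Anisotropic classes were treated by Comte and Lacour (2013), by Rebelles (2016) and, in all three zones, by Lepski and Willer (2017a,b,c).

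**Other noise laws.** Zeros of $\check G$ can make estimation harder than its decay suggests (Hall and Meister, 2007; Belomestny and Goldenshluger, 2021). Our results go in the opposite direction: $\check G$ has no zeros, and estimation is easier. To our knowledge this phenomenon has not been reported.

### 1.3. Assumptions on the noise

For $\mu\in[0,\infty)^d$ put $\vartheta(t)=\prod_{j=1}^d(1+t_j^2)^{-\mu_j/2}$. The ordinary smooth condition is
$$c\,\vartheta(t)\le|\check G(t)|\le C\,\vartheta(t),\qquad t\in\mathbb R^d.\tag{1.1}$$

The upper bounds of Lepski and Willer (2017c) need only the left inequality. For $\alpha=1$, their lower bounds need the right inequality together with boundedness of $\check g^{-1}\prod_{j\in J}\partial_j\,\check g$ for every $J\subset\{1,\dots,d\}$. Fan (1991) likewise bounds derivatives of $\check g$, or restricts the tails of $g$ in the supersmooth case. Derivative conditions remain in use in recent work such as Scricciolo (2026).

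The last open problem in Lepski and Willer (2017c, Section 2.4.3) is whether such assumptions can be weakened or dispensed with. We answer it for bounded densities $f$.

## 2. Minimax rates over the scale of anisotropic Nikol'skii classes

For $h\in(0,1]^d$ and $a\in\mathbb R^d$ write $h^a=\prod_jh_j^{a_j}$ and $V_h=\prod_jh_j$. Scalars are added to vectors, and vectors are compared, coordinatewise. Thus $h^{2\mu+1}=\prod_jh_j^{2\mu_j+1}$.

### 2.1. Anisotropic Nikol'skii classes

Let $\Delta_{u,j}f(x)=f(x+u\mathbf e_j)-f(x)$. Fix $\beta\in(0,\infty)^d$, $r\in[1,\infty]^d$, $L\in[1,\infty)^d$, $Q>0$ and integers $\ell_j>\beta_j$. The class $\mathbb F$ consists of the probability densities $f$ with $\|f\|_\infty\le Q$ and
$$\|f\|_{r_j}\le L_j,\qquad\|\Delta_{u,j}^{\ell_j}f\|_{r_j}\le L_j|u|^{\beta_j},\qquad u\in\mathbb R,\quad j=1,\dots,d.$$

### 2.2. The exponents

Put $e_j(\xi)=(1-\xi/r_j)/\beta_j$ and $\Xi=\{\xi\le1:\ \xi+\sum_je_j(\xi)\ge0\}$. For vectors $0\le\gamma\le\mu$ define
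$$D(\xi)=2+\min\Big\{\sum_j(2\mu_j+1)e_j(\xi)-\xi,\ \sum_j(2\gamma_j+1)e_j(\xi)\Big\},\qquad \rho(\mu,\gamma)=\inf_{\xi\in\Xi}\frac{1-\xi/p}{D(\xi)}.$$
The ratio is monotone on each side of the point where the two terms in the minimum agree. The infimum is therefore attained at that point or at an end of $\Xi$, possibly $-\infty$.

Set
$$\frac1{\bar\beta}=\sum_j\frac{2\mu_j+1}{\beta_j},\qquad\frac1{\bar\omega}=\sum_j\frac{2\mu_j+1}{\beta_jr_j}.$$
For $\gamma=\mu$, the values at $\xi=1$ and $\xi=0$ are
$$\frac{1-1/p}{1-1/\bar\omega+1/\bar\beta}\qquad\text{and}\qquad\frac{\bar\beta}{2\bar\beta+1}.$$
These are the exponents of the tail and dense zones. The left end of $\Xi$ gives the sparse zone. So $\rho(\mu,\mu)$ is the deconvolution exponent of Lepski and Willer for bounded classes, and $\rho(0,0)$ is the exponent without noise.

When all $\mu_j>1/2$ and $0\le\nu<1$, we write $\rho_\nu=\rho(\mu,(1-\nu)\mu+\nu/2)$. Explicitly,
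$$\rho_\nu=\inf_{\xi\in\Xi}\frac{1-\xi/p}{2+1/\bar\beta-\xi/\bar\omega-\max\{\xi,\ \nu(\mathsf X-\xi\mathsf Y)\}},\tag{2.1}$$
where $\mathsf X=\sum_j(2\mu_j-1)/\beta_j$ and $\mathsf Y=\sum_j(2\mu_j-1)/(\beta_jr_j)$. In particular, $\rho_0=\rho(\mu,\mu)$ is the classical exponent.

### 2.3. Pointwise thresholding rule

Let $\eta_0$ be smooth and even, equal to 1 on $[-1,1]$ and to 0 outside $[-2,2]$. For $m\ge1$ put $\eta_m(t)=\eta_0(2^{-m}t)-\eta_0(2^{1-m}t)$. For $k\in\{0,1,\dots\}^d$ define
$$\eta_k(t)=\prod_j\eta_{k_j}(t_j),\qquad\check K_k=\eta_k,\qquad f_k=K_k\star f.$$
Whenever an index $k$ is given, $h$ denotes $(2^{-k_1},\dots,2^{-k_d})$. Put $\mathcal K_n=\{0,\dots,\lceil\ln^2n\rceil\}^d$ and $\lambda=\ln^3n$.

We use an independent pilot sample $Z'_1,\dots,Z'_n$; doubling the sample size affects only constants. Let $S=\bigcup_mB(Z'_m,2n)$, a union of Euclidean balls. Given bounded kernels $M_k$, which may depend on the pilot sample, put $b_k=\|M_k\|_\infty\vee V_h^{-1}$ and
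$$\hat f_k(x)=\frac1n\sum_iM_k(Z_i-x),\qquad\hat\sigma_k^2(x)=\frac1n\sum_iM_k^2(Z_i-x),\qquad\hat U_k=2\sqrt{\frac{\lambda\hat\sigma_k^2}n}+\frac{4\lambda b_k}n.$$
The estimator is
$$\hat f=\mathbf 1_S\sum_{k\in\mathcal K_n}\hat f_k\,\mathbf 1\{|\hat f_k|>2\hat U_k\}.\tag{2.2}$$

Thresholds built from the empirical variance appear in Reynaud-Bouret, Rivoirard and Tuleau-Malot (2011) and in Lepski and Willer (2017b). The *standard kernels* are defined by $\check M_k=\eta_k/\overline{\check G}$. They are used everywhere except in Theorem 1.

### 2.4. Main results

#### 2.4.1. No assumption on the tails

**Theorem 1.** *Let $g_0$ be a probability density such that $\check g_0$ has no zeros and $g_0(x)\le C(1+|x|)^{-a}$ for some $a>d$. For every $\varepsilon\in(0,1/4]$ there is a bounded probability density $g$ with*
$$\|g-g_0\|_1\le2\varepsilon,\qquad\sup_{t\in\mathbb R^d}\Big|\frac{\check g(t)}{\check g_0(t)}-1\Big|\le3\varepsilon,$$
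*which has exponent $\rho(0,0)$ for every class $\mathbb F$ and every $p\in(1,\infty)$. This exponent is attained adaptively.*

$\mathbf 1^0.$ For Gaussian $g_0$, the theorem gives a supersmooth noise under which the rates are those of direct observations, up to logarithms. For $g_0$ itself they are logarithmic. Thus even the knowledge of $\check g$ to a small relative error, at every frequency, implies no larger polynomial order of the risk than in the model without noise.

$\mathbf 2^0.$ The noise puts a small mass on many narrow, very distant bumps. These cancel in the Fourier transform, but an observation produced by a known bump reveals $X_i$ almost exactly. The difficulty is that $f$ has unbounded support and can imitate or hide such copies of itself. Our kernels correct for this by a series over sums of bump locations. Series of shifted kernels were used for a different purpose by Belomestny and Goldenshluger (2021).

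$\mathbf 3^0.$ In the supersmooth case the tails have to be extremely heavy. Suppose that $|\check g(t)|\le Ce^{-c|t|^\kappa}$ and $\mathbb E|Y_1|^m<\infty$ for some $\kappa,m>0$. Take a real Schwartz function $\Psi\ne0$ with spectrum in $\{1\le|t|\le2\}$, and put $u=\delta\,\tau^{\max_j\beta_j}\Psi(\cdot/\tau)$ for $\tau\le1$. Splitting the integral at $|x|=R$ gives
$$\|u\star g\|_1\le CR^{d/2}e^{-c\tau^{-\kappa}}+CR^{-m}.$$
This is $o(1/n)$ for $R=n^{2/m}$ and $\tau=(C\ln n)^{-1/\kappa}$ with $C$ large. Testing between the densities $w_{a_0}\pm u$, with $w_{a_0}$ as in Section 4.1 and $\delta$ small, gives $\mathcal R_n(g)\ge(\ln n)^{-C}$.

#### 2.4.2. Polynomial tails

For $s>1$, let $\mathbb G(\mu,s)$ be the set of probability densities that satisfy, for some constants, both (1.1) and
$$g(x)\le C(1+|x|)^{-sd}.\tag{2.3}$$
By Plancherel's identity this set is empty unless all $\mu_j>1/2$. Put $\nu_s=1/(2s-1)$.

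**Theorem 2.** *Let $\mu\in(1/2,\infty)^d$ and $s>1$.*

1. *For every $g\in\mathbb G(\mu,s)$, every $\mathbb F$ and $p\in(1,\infty)$, and all large $n$,*
$$c\,n^{-\rho_{\nu_s}}\le\mathcal R_n(g)\le(\ln n)^Cn^{-\rho_0}.$$
2. *There are densities $g^{(\nu)}\in\mathbb G(\mu,s)$, $0\le\nu\le\nu_s$, such that the function $|\check g^{(\nu)}|$ does not depend on $\nu$, and $g^{(\nu)}$ has exponent $\rho_\nu$ for every $\mathbb F$ and $p$. This exponent is attained adaptively.*

**Corollary 1.** *The exponents occurring in $\mathbb G(\mu,s)$ form exactly the interval $[\rho_0,\rho_{\nu_s}]$. The classical exponent is valid for the whole of $\mathbb G(\mu,s)$ if and only if*
$$p\Big(1+\frac1{\bar\omega}\Big)\le2+\frac1{\bar\beta}\qquad\text{and}\qquad\sum_{j=1}^d\frac{(2\mu_j-1)(1-1/r_j)}{\beta_j}\le2s-1.\tag{2.4}$$

$\mathbf 1^0.$ The first condition in (2.4) describes the closure of the tail zone. Outside it, the classical rate fails by a power of $n$ for some noise in $\mathbb G(\mu,s)$, however large $s$ is. There, no finite number of moments implies the classical lower bound.

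$\mathbf 2^0.$ For $d=1$ and $p=r=2$, formula (2.1) gives
$$\rho_\nu=\frac{\beta}{2\beta+2\mu+1-[\nu(2\mu-1)-2\beta]_+}.$$
The familiar rate $n^{-\beta/(2\beta+2\mu+1)}$ is thus valid throughout $\mathbb G(\mu,s)$, up to logarithms, exactly when $\beta\ge(\mu-1/2)/(2s-1)$.

$\mathbf 3^0.$ The densities $g^{(\nu)}$ differ only in the phase of their Fourier transforms. The phase leaves $\|M_k\|_2$ unchanged but spreads $M_k$ over a large set. Most of the variance then lies where $f$ is small, and thresholding removes it.

#### 2.4.3. Sufficient conditions for the classical exponent

**Theorem 3.** *Let $\mu\in[0,\infty)^d$, and let $G$ be any probability law with $|\check G|\le C\vartheta$.*

1. *If $G$ has compact support, or if $\mu=0$, then $\mathcal R_n(G)\ge c\,n^{-\rho(\mu,\mu)}$.*
2. *If $\mathbb E|Y_1|^m<\infty$ for some $m>d$, then $\mathcal R_n(G)\ge c\,n^{-\rho(\mu,\mu)\,m/(m-d)}$.*

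*If (1.1) holds and all moments are finite, then $\mathcal R_n(G)=n^{-\rho(\mu,\mu)+o(1)}$.*

The case $\mu=0$ is immediate from the direct model and covers partial contamination with any $g$. In the sparse zone, Lepski and Willer (2017a) obtain an additional logarithm in the lower bound under their assumptions. We do not recover it.

#### 2.4.4. Open problems

Theorem 2 is sharp under the pointwise condition (2.3). We do not know the exact range of exponents under a single moment condition. The logarithmic factors in the new rates, and the case of unbounded $f$, are also left open.

## 3. Proofs of Theorems 1–3

Constants $c,C$ may depend on the noise, the class and $p$, but not on $n$, $k$, $h$ or $f$.

### 3.1. Auxiliary statements

The propositions are proved in Section 4 and the lemmas in the Appendix.

Call a pair $(A,W)$ *admissible* if $0<A\le1$, $0<W\le1/A$ and $V_h\le W$, where $h_j=(AW^{1/r_j})^{1/\beta_j}$. Note that $h_j\le1$. Put
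$$I(A,W)=A^2\max\{Wh^{2\mu+1},\,h^{2\gamma+1}\}.$$

**Lemma 1.** *For $0<\delta\le1$, the supremum of $AW^{1/p}$ over admissible pairs with $I(A,W)\le\delta$ equals $\delta^{\rho(\mu,\gamma)}$.*

Fix a nonzero $\psi\in C_c^\infty(-\frac12,\frac12)$ such that $\check\psi$ vanishes at 0 to an order greater than $\max_j\mu_j+d$. Put $\psi_h(x)=\prod_j\psi(x_j/h_j)$. If $|\check G|\le C\vartheta$, Plancherel's identity and $\vartheta(t)\le\prod_j|t_j|^{-\mu_j}$ give
$$\|\psi_h\star G\|_2^2\le Ch^{2\mu+1}.\tag{3.1}$$

**Proposition 1.** *Let $0\le\gamma\le\mu$ and $\kappa>d$. Suppose that for all $h\in(0,1]^d$ and all $b>0$ with $b^d\ge h^{2(\gamma-\mu)}$,*
$$\int(\psi_h\star G)^2(x)\,(1+|x|/b)^\kappa dx\le Ch^{2\mu+1}.\tag{3.2}$$
*Then $\mathcal R_n(G)\ge c\,n^{-\rho(\mu,\gamma)}$.*

In the next statement expectations are conditional on the pilot sample, and $\sigma_k^2(x)=\mathbb E_fM_k^2(Z_1-x)$.

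**Proposition 2.** *Let $0\le\gamma\le\mu$ and $\mathsf c_n=C\ln^Cn\ge1$. Suppose that for all large $n$, all $k\in\mathcal K_n$, all $f\in\mathbb F$ and every pilot sample,*

- **(K1)** $\ \sup_x|\mathbb E_fM_k(Z_1-x)-f_k(x)|\le1/n$;
- **(K2)** $\ \int_S\sigma_k^2\le\mathsf c_nh^{-(2\mu+1)}$;
- **(K3)** $\ \|\sigma_k^2\|_\infty+\|M_k\|_\infty\le\mathsf c_nh^{-(2\gamma+1)}$.

*Then the maximal risk of (2.2) over $\mathbb F$ is at most $(\ln n)^{C'}n^{-\rho(\mu,\gamma)}$ for large $n$.*

The standard kernels have zero bias in (K1). Since $\|f\star G\|_\infty\le Q$, they also satisfy
$$\int\sigma_k^2=\|M_k\|_2^2,\qquad\|\sigma_k^2\|_\infty\le\min\{Q\|M_k\|_2^2,\|M_k\|_\infty^2\}.\tag{3.3}$$
If $|\check G|\ge c\vartheta$, then $\|M_k\|_2^2\le Ch^{-(2\mu+1)}$ and $\|M_k\|_\infty\le Ch^{-(\mu+1)}$. Proposition 2 then applies with $\gamma=\mu$ and gives
$$\mathcal R_n(G)\le(\ln n)^Cn^{-\rho(\mu,\mu)}.\tag{3.4}$$
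This is the upper bound of Lepski and Willer, with a cruder logarithm.

The next two lemmas use classical probabilistic devices: random sets with distinct sums (Erdős and Rényi, 1960) and random phases (Salem and Zygmund, 1954).

**Lemma 2.** *Fix an integer $J\ge1$ and a compact set $T\subset\mathbb R^d$, and put $R=N^{4J+2}$. For all large $N$ there are $y_1,\dots,y_N\in\mathbb R^d$ such that*

1. $|\sum_lc_ly_l|\ge N$ *for every nonzero* $c\in\mathbb Z^N$ *with* $\sum_l|c_l|\le4J$;
2. $\sup_{t\in T}\big|N^{-1}\sum_le^{-i\langle t,y_l\rangle}-e^{-R^2|t|^2/2}\big|\le N^{-1/3}$.

For the last lemma, let all $\mu_j>1/2$ and $0\le\nu\le\nu_s$. Put $|k|=\sum_jk_j$ and $\Lambda_h=h^{1-2\mu}\ge1$. Let $R_k$ be the smallest power of two such that
$$R_k\ge8,\qquad R_k^d\ge\Lambda_h^\nu(1+|k|)^{-2d-3}.$$

**Lemma 3.** *There is an odd, real, smooth function $\varphi$, vanishing on $[-\frac34,\frac34]^d$, with the following properties. On the support of $\eta_k$ one has $|\partial^{\mathbf m}\varphi|\le C_{\mathbf m}R_k^{|\mathbf m|}$ for every multi-index $\mathbf m$. The functions $\Psi_k^\pm$ with Fourier transforms $\eta_k\vartheta^{\pm1}e^{i\varphi}$ satisfy*
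$$|\Psi_k^\pm(x)|\le C(1+|k|)^{1/2}\,h^{\pm\mu}\,(V_hR_k^d)^{-1/2}\,(1+|x|/R_k)^{-sd}.\tag{3.5}$$
*The constants do not depend on $\nu$.*

Finally, fix a Schwartz probability density $\Phi$ such that $\check\Phi$ is nonnegative and supported in $[-\frac34,\frac34]^d$. The normalized square of the inverse Fourier transform of a small, even, nonnegative smooth bump is such a density.

### 3.2. Proof of Theorem 1

The lower bound is Theorem 3(1) with $\mu=0$. We construct $g$ and verify (K1)–(K3) with $\mu=\gamma=0$.

Put $\|H\|_*=\sum_{z\in\mathbb Z^d}\sup_{z+[0,1)^d}|H|$. This norm is finite for $g_0$ and for Schwartz functions, and it stays finite after convolution with a finite measure. Let $\|H\|_*<\infty$, and let $\mathcal Y$ be a set whose points are at mutual distance at least $N>\sqrt d$. Then
$$\sum_{y\in\mathcal Y}|H(x-y)|\le\|H\|_*,\qquad\sum_{y\in\mathcal Y:\ |x-y|>N/10}|H(x-y)|\to0\quad(N\to\infty),\tag{3.6}$$
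uniformly in $x$ and $\mathcal Y$. At most one $y\in\mathcal Y$ satisfies $|x-y|\le N/10$.

$\mathbf 1^0.$ *Form of the noise.* Put $\varepsilon_i=\varepsilon2^{-i}$ for $i\ge1$. Choose $T_i\ge1$ such that $|\check g_0(t)|\le\varepsilon_i/8$ whenever $|t|_\infty\ge T_i$. Then choose integers $n_1<n_2<\cdots$ with
$$\ln n_i\ge\varepsilon_i^{-1}+\max_{|t|_\infty\le4T_i}|\check g_0(t)|^{-1}.$$
We shall take $g=(1-\varepsilon)g_0+\sum_i\varepsilon_iq_i$, where the $q_i$ are Schwartz probability densities satisfying
$$|\check q_i|\le2|\check g_0|,\qquad\|q_i\|_\infty\le\delta_i.\tag{3.7}$$
Here $1=\delta_1\ge\delta_2\ge\cdots$, and $\delta_{i+1}$ is fixed at the end of stage $i$. Boundedness of $g$ and both displayed inequalities of the theorem follow from (3.7).

Stage $i$ constructs $q_i$ and the kernels for $n_i\le n<n_{i+1}$. Call $k\in\mathcal K_{n_{i+1}}$ *low* if the support of $\eta_k$ meets $\{|t|_\infty<T_i\}$, and *high* otherwise.

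For low $k$ this support lies in $\{|t|_\infty\le4T_i\}$, where $|\check g|\ge|\check g_0|/4\ge1/(4\ln n)$. The standard kernel then satisfies $\|M_k\|_2^2\le CV_h^{-1}\ln^2n$ and $\|M_k\|_\infty\le CV_h^{-1}\ln n$. By (3.3) it fulfils (K1)–(K3). It remains to treat high $k$.

$\mathbf 2^0.$ *Construction at stage $i$.* Write $g=g_<+\varepsilon_iq_i+g_>$, where $g_<$ consists of $(1-\varepsilon)g_0$ and the earlier terms. Then
$$|\check g_<|\le2|\check g_0|,\qquad\|g_<\|_\infty\le\|g_0\|_\infty+1,\qquad\|g_<\|_*<\infty,\qquad\|g_>\|_\infty\le\delta_{i+1}.$$
Let $\Phi_i$ be a dilate of $\Phi$, again a probability density, so narrow that $\check\Phi_i\ge1/2$ on the supports of all $\eta_k$, $k\in\mathcal K_{n_{i+1}}$.

For high $k$ and $j\ge1$ define real functions $H_j$ by
$$\check H_j=\eta_k\,\big(-\overline{\check g_<}\big)^{j-1}(\varepsilon_i\check\Phi_i)^{-j}.$$
Each $H_j$ is a Schwartz function convolved with a finite measure, so $\|H_j\|_*<\infty$. On the support of $\eta_k$ we have $|\check g_<|\le\varepsilon_i\check\Phi_i/2$. Hence
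$$\|H_j\|_2^2\le\frac{C}{\varepsilon_i^2V_h},\qquad\|H_1\|_\infty\le\frac C{\varepsilon_iV_h},\qquad\|H_j\|_\infty\le\frac{C2^{-j}}{\varepsilon_i^2V_h^{1/2}}\quad(j\ge2).\tag{3.8}$$
The last bound uses the Cauchy–Schwarz inequality and $\check g_0\in\mathbb L_2$. The constants do not depend on $i$.

Write $\mathcal T_uH(z)=\int H(z+y)u(y)dy$ and $P_j=\varepsilon_i\mathcal T_{\Phi_i}H_j$. Taking Fourier transforms shows that
$$P_1=K_k,\qquad\mathcal T_{g_<}H_j=-P_{j+1}.\tag{3.9}$$
By (3.8) we can choose $J$ so that $\|P_{J+1}\|_\infty\le1/(4n_{i+1})$ for all high $k$.

Apply Lemma 2 with this $J$ and $T=\operatorname{supp}\check\Phi_i$, and put
$$q_i=\frac1N\sum_{l=1}^N\Phi_i(\cdot-y_l).$$
For large $N$, (3.7) holds. The first inequality follows from Lemma 2(2), since $\check g_0$ is continuous, has no zeros and equals 1 at the origin. The second follows from $\|q_i\|_\infty\le\|\Phi_i\|_*/N$.

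Below, $o(1)$ denotes a quantity that tends to zero as $N\to\infty$. The convergence is uniform in $n<n_{i+1}$, high $k$, the pilot sample, the spatial variables and the probability density $f$.

$\mathbf 3^0.$ *The kernels.* By Lemma 2(1), each ball $B(Z'_m-Z'_{m'},N/4)$ contains $\sum_lc_ly_l$ for at most one $c\in\mathbb Z^N$ with $\sum_l|c_l|\le2J$. Delete from $\{1,\dots,N\}$ the supports of all these vectors $c$, and call the remaining set $\mathcal L$. Then $|\mathcal L|\ge N-2Jn^2$.

For a subset $a\subset\mathcal L$ put $y_a=\sum_{l\in a}y_l$, and define
$$M_k=\sum_{a\subset\mathcal L,\ 1\le|a|\le J}H_{|a|}(\cdot-y_a).\tag{3.10}$$
The points $y_a$, $|a|\le J$, are at mutual distance at least $N$. By (3.6),
$$M_k(z)=\sum_aH_{|a|}(z-y_a)\,\mathbf 1\{|z-y_a|\le N/10\}+o(1),\tag{3.11}$$
and at most one term of this sum is nonzero.

$\mathbf 4^0.$ *Bias.* By (3.9),
$$\mathcal T_{g_<}M_k=-\sum_{1\le|a|\le J}P_{|a|+1}(\cdot-y_a),\qquad\varepsilon_i\mathcal T_{q_i}M_k=\frac1N\sum_{l=1}^N\ \sum_{1\le|a|\le J}P_{|a|}(\cdot+y_l-y_a).$$
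In the second sum, the terms with $l\notin a$ are centred at points $y_a-y_l$ at mutual distance at least $N$. By (3.6) they contribute at most $N^{-1}\sum_{j\le J}\|P_j\|_*=o(1)$. The terms with $l\in a$ add up to
$$\sum_{0\le|a|\le J-1}\frac{|\mathcal L|-|a|}{N}\,P_{|a|+1}(\cdot-y_a).$$
Replacing the fraction by 1 changes this expression by $o(1)$, again by (3.6). The two sums therefore telescope:
$$\mathcal T_{g_<}M_k+\varepsilon_i\mathcal T_{q_i}M_k=K_k-\sum_{|a|=J}P_{J+1}(\cdot-y_a)+o(1).$$
Using (3.6) once more, we obtain
$$\|\mathcal T_gM_k-K_k\|_\infty\le\frac1{4n_{i+1}}+o(1)+\delta_{i+1}N^J\sum_{j\le J}\|H_j\|_1.\tag{3.12}$$
Since $\mathbb E_fM_k(Z_1-x)=\int f(x')\,\mathcal T_gM_k(x'-x)dx'$ and $K_k$ is even, (3.12) also bounds the bias in (K1).

$\mathbf 5^0.$ *Variance.* Let $N\ge80n_{i+1}$ and fix $z$. At most one set $a$ in (3.10) satisfies $|z-x-y_a|\le N/10$ for some $x\in S$. Indeed, for two such sets, $y_a-y_{a'}$ would lie within $N/5+4n\le N/4$ of some difference $Z'_m-Z'_{m'}$. The symmetric difference of $a$ and $a'$ would then have been deleted.

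Since $|S|\le Cn^{d+1}$, formula (3.11) gives $\int_SM_k^2(z-x)dx\le2\max_j\|H_j\|_2^2+o(1)$ for every $z$. Hence
$$\int_S\sigma_k^2\le C\varepsilon_i^{-2}V_h^{-1}+o(1),\qquad\|M_k\|_\infty\le C\varepsilon_i^{-2}V_h^{-1}+o(1).\tag{3.13}$$

Next, (3.11) and (3.8) give
$$\sigma_k^2(x)\le2\|H_1\|_2^2\,\sup_z\sum_{l=1}^N(f\star g)(z+y_l)+C\varepsilon_i^{-4}V_h^{-1}+o(1).\tag{3.14}$$
We split the sum over $l$ according to the three parts of $g$.

- By (3.6), $g_<$ contributes at most $\|g_<\|_\infty+o(1)$.
- The part $\varepsilon_iq_i$ contributes at most $N^{-1}\sum_{l,l'}(f\star\Phi_i)(z+y_l-y_{l'})\le Q+\|\Phi_i\|_*/N$. Here the terms $l=l'$ give $Q$, and the points $y_l-y_{l'}$, $l\ne l'$, are at mutual distance at least $N$.
- The part $g_>$ contributes at most $N\delta_{i+1}$.

$\mathbf 6^0.$ *Conclusion.* Fix $N$ so large that (3.7) holds and every $o(1)$ above is at most $1/(4n_{i+1})$. Then fix $\delta_{i+1}\le\min\{\delta_i,1/N\}$ so that the last term in (3.12) is at most $1/(4n_{i+1})$ for all high $k$. None of these choices depends on $\mathbb F$ or $p$.

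Now (3.12) gives (K1). Since $\varepsilon_i^{-1}\le\ln n$, the bounds (3.13) and (3.14) give (K2) and (K3) with $\mathsf c_n=C(1+Q)\ln^4n$. Proposition 2 completes the proof. ∎

### 3.3. Proof of Theorem 2

For $\gamma=(1-\nu)\mu+\nu/2$ we have $h^{2(\gamma-\mu)}=\Lambda_h^\nu$. Fix $\kappa$ with $d<\kappa<\min\{2d,(2s-1)d\}$.

$\mathbf 1^0.$ *First assertion.* The upper bound is (3.4). For the lower bound we check (3.2) with $\nu=\nu_s$. The integral over $|x|\le b$ is controlled by (3.1). By (2.3), $|\psi_h\star g|(x)\le CV_h(1+|x|)^{-sd}$. When $b^d\ge\Lambda_h^{\nu_s}$, the integral over $|x|>b$ is therefore at most
$$CV_h^2\,b^{-d(2s-1)}\le CV_h^2\Lambda_h^{-1}=Ch^{2\mu+1}.$$
Proposition 1 applies.

$\mathbf 2^0.$ *Construction of $g^{(\nu)}$.* Take $\varphi$ from Lemma 3 and put $u=\sum_k\Psi_k^+$. We have $h^\mu V_h^{-1/2}=\Lambda_h^{-1/2}$ and $\nu(2s-1)\le1$. Thus (3.5) gives
$$
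\begin{aligned}
(1+|x|)^{sd}\sum_k|\Psi_k^+(x)|&\le C\sum_k(1+|k|)^{1/2}\Lambda_h^{-1/2}R_k^{d(2s-1)/2}\\
&\le C\sum_k(1+|k|)^{1/2}\big[\Lambda_h^{-1/2}+(1+|k|)^{-d-3/2}\big]\le C.
\end{aligned}
$$
The function $u$ is real and integrable, with $\check u=\vartheta e^{i\varphi}$.

Let $q_*$ be the probability density proportional to $(1+|x|^2)^{-sd/2}$. It is a scale mixture of centred Gaussians, so $\check q_*>0$. Then $q=q_*\star\Phi$ is of exact order $(1+|x|)^{-sd}$, and $\check q$ is nonnegative and supported where $\varphi=0$. For a small $c_0>0$ independent of $\nu$, the function
$$g^{(\nu)}=c_0u+(1-c_0)q$$
is a probability density satisfying (2.3). Moreover,
$$\check g^{(\nu)}=e^{i\varphi}\big[c_0\vartheta+(1-c_0)\check q\big].$$
Its modulus does not depend on $\nu$ and satisfies (1.1).

$\mathbf 3^0.$ *Upper bound.* For $k\ne0$, the standard kernel is $M_k=\Psi_k^-/c_0$, because $\check q=0$ on the support of $\eta_k$. By (3.5), for $k\in\mathcal K_n$,
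$$\|M_k\|_\infty^2\le C(1+|k|)^{2d+4}h^{-(2\mu+1)}\Lambda_h^{-\nu}\le\mathsf c_nh^{-(2\gamma+1)}.$$
The same bound is trivial for $k=0$. Also $\|M_k\|_2^2\le Ch^{-(2\mu+1)}$. So (K1)–(K3) follow from (3.3), and Proposition 2 gives the exponent $\rho_\nu$.

$\mathbf 4^0.$ *Lower bound.* Let $h\in(0,1]^d$ be arbitrary and $b^d\ge\Lambda_h^\nu$. We check (3.2) for $u$ and $q$ separately.

Since $1+|t_j|\le h_j^{-1}(1+|h_jt_j|)$, on the support of any $\eta_k$ we have
$$R_k\le C\prod_j(1+|t_j|)^{\nu(2\mu_j-1)/d}\le Cb\prod_j(1+|h_jt_j|)^{2\mu_j}.$$
The derivatives of $\check\psi$ of order at most $d$ decrease rapidly, and they are $O(|v|^{\max_j\mu_j})$ as $v\to0$. Leibniz's rule and Lemma 3 therefore give, for $|\mathbf m|\le d$,
$$\big|\partial^{\mathbf m}(\check\psi_h\vartheta e^{i\varphi})(t)\big|\le CV_hh^\mu b^{|\mathbf m|}\prod_j(1+|h_jt_j|)^{-1}.$$
By Plancherel's identity, $\int(\psi_h\star u)^2(1+|x|/b)^{2d}dx\le Ch^{2\mu+1}$.

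The function $\check\psi_h\check\Phi$ has a fixed compact support, and each of its derivatives is $O(V_hh^\mu)$. Hence $|\psi_h\star\Phi|$, and with it $|\psi_h\star q|$, is at most $CV_hh^\mu(1+|x|)^{-sd}$. Since $\kappa<(2s-1)d$, condition (3.2) holds for $q$ as well. Proposition 1 finishes the proof. ∎

### 3.4. Proof of Corollary 1

Let $F_\nu(\xi)$ be the ratio in (2.1). Its denominator is at least $1+\sum_je_j(\xi)$, and it changes by at most $C|\nu-\nu'|\sum_je_j(\xi)$ when $\nu$ is replaced by $\nu'$. So $\rho_\nu$ is continuous in $\nu$. It is also nondecreasing, and the first assertion follows from Theorem 2.

Let $\nu>0$ and $\xi_\nu=\nu\mathsf X/(1+\nu\mathsf Y)>0$. Then $F_\nu\ge F_0$, with equality exactly when $\xi\ge\xi_\nu$. If $\Xi$ is unbounded, then $\mathsf Y>0$ and the inequality is strict at $-\infty$ too. Therefore $\rho_\nu=\rho_0$ if and only if $\xi_\nu\le1$ and $F_0$ attains its infimum in $[\xi_\nu,1]$.

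The inequality $\xi_\nu\le1$ means $\nu(\mathsf X-\mathsf Y)\le1$. For $\nu=\nu_s$ this is the second condition in (2.4). If the first condition in (2.4) holds, $F_0$ is nonincreasing on $\Xi$ and its infimum is attained at 1. If it fails, $F_0$ is strictly increasing on $[0,1]$ and its infimum is not attained in $[\xi_\nu,1]$. ∎

### 3.5. Proof of Theorem 3

For compactly supported $G$, (3.1) gives (3.2) with $\gamma=\mu$. This includes $G=\delta_0$ with $\mu=0$. Adding known independent noise cannot decrease the minimax risk, which settles the case $\mu=0$ for every $G$.

Under the moment condition take $\kappa=m$ and $\gamma=(1-d/m)\mu$. The restriction on $b$ becomes $b^{-m}\le h^{2\mu}$. Since $(\psi_h\star G)^2\le C|\psi_h|\star G$,
$$b^{-m}\int|x|^m(\psi_h\star G)^2dx\le Cb^{-m}V_h\le Ch^{2\mu+1}.$$
Together with (3.1), this gives (3.2). Replacing $\gamma=\mu$ by $\gamma=(1-d/m)\mu$ multiplies $D(\xi)$ by a factor at least $1-d/m$. Hence $\rho(\mu,\gamma)\le\rho(\mu,\mu)m/(m-d)$.

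The last assertion follows from (3.4) on letting $m\to\infty$. ∎

## 4. Proofs of Propositions 1 and 2

### 4.1. Proof of Proposition 1

As in Fan (1991), we perturb a heavy-tailed density. Ours has two scales: one carries the perturbations, and the other dominates their convolutions with the noise.

$\mathbf 1^0.$ Fix an admissible pair with $I(A,W)\le1/n$, and let $h$ be its bandwidth. Let $w$ be the probability density proportional to $(1+|x|^2)^{-\kappa/2}$, and put $w_a=a^{-d}w(\cdot/a)$. For a large constant $a_0\ge2$ set
$$a^d=a_0^d\max\{1,W\},\qquad b^d=a_0^d\max\{W,h^{2(\gamma-\mu)}\},\qquad\bar f=\tfrac12(w_a+w_b).$$
Note that $a\le b$.

Since $V_h\le W$, the number $J=\lceil W/V_h\rceil$ satisfies $W\le JV_h\le2W$. The cube $[-a,a]^d$ contains $J$ disjoint open boxes with sides $h_1,\dots,h_d$. Let $x_l$ be their centres, and put
$$f_\tau=\bar f+\delta A\sum_{l=1}^J\tau_l\psi_h(\cdot-x_l),\qquad\tau\in\{-1,1\}^J.$$
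On the cube, $\bar f\ge ca^{-d}$, while $A\le a_0^da^{-d}$. For $\delta$ small enough depending on $a_0$, each $f_\tau$ is therefore a density with $f_\tau\ge\bar f/2$.

Using $AW^{1/r_j}=h_j^{\beta_j}$, we get
$$\|\Delta_{u,j}^{\ell_j}f_\tau\|_{r_j}\le Ca_0^{-\beta_j}|u|^{\beta_j}+C\delta AW^{1/r_j}\min\{1,|u/h_j|^{\ell_j}\}\le C(a_0^{-\beta_j}+\delta)|u|^{\beta_j}.$$
Also $\|f_\tau\|_\infty\le C(a_0^{-d}+\delta)$. For $a_0$ large and $\delta$ small, this is at most $1\wedge Q$, so $\|f_\tau\|_{r_j}\le1$ and $f_\tau\in\mathbb F$.

$\mathbf 2^0.$ Some fixed ball has $G$-measure at least $1/2$, and $b\ge1$. Hence $f_\tau\star G\ge cw_b$. Let $\tau$ and $\tau'$ differ only in coordinate $l$. Since $|x_l|\le\sqrt d\,b$, condition (3.2) gives
$$\chi^2(f_\tau\star G,f_{\tau'}\star G)\le C\delta^2A^2b^d\int(\psi_h\star G)^2(1+|x|/b)^\kappa dx\le C\delta^2a_0^dI(A,W)\le\frac1n$$
for small $\delta$.

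The laws of the two samples thus have $\chi^2$-divergence at most $e-1$. Apply the two-point bound on each box and average over $\tau$, as in Assouad's lemma (Tsybakov, 2009, Chapter 2). This yields
$$\mathcal R_n^p(G)\ge cJ(\delta A)^pV_h\ge cA^pW.$$
The constant does not depend on $(A,W)$, and Lemma 1 concludes the proof. ∎

### 4.2. Proof of Proposition 2

$\mathbf 1^0.$ *Bounds on $f_k$.* For $f\in\mathbb F$ and every $j$,
$$\|f_k\|_1+\|f_k\|_\infty\le C,\qquad\|f_k\|_{r_j}\le Ch_j^{\beta_j},\qquad\|f_k\|_\infty\le CV_h^{-1/r_j}h_j^{\beta_j}.\tag{4.1}$$
The first bound follows from $\|K_k\|_1\le C$, as does the second when $k_j=0$. When $k_j\ge1$, we have $1/2\le|h_jt_j|\le2$ on the support of $\eta_k$. So $\eta_{k_j}(t_j)$ is the product of $(e^{ih_jt_j}-1)^{\ell_j}$ and a fixed smooth compactly supported function of $h_jt_j$. Hence $f_k$ is the convolution of $\Delta_{h_j,j}^{\ell_j}f$ with a kernel of bounded $\mathbb L_1$-norm, which gives the second bound.

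The third follows from Nikol'skii's inequality
$$\|F\|_\infty\le CV_h^{-1/\ell}\|F\|_\ell,\qquad1\le\ell\le\infty,\tag{4.2}$$
valid for $F$ with spectrum in $\prod_j[-2/h_j,2/h_j]$. The constant depends only on $d$, as one sees by convolving with a reproducing kernel.

Since $p>1$, interpolation in (4.1) gives $\|f_k\|_p\le C2^{-c\max_jk_j}$. Thus $\sum_{k\notin\mathcal K_n}\|f_k\|_p$ is smaller than any power of $1/n$. As $f=\sum_kf_k$ and $\mathcal K_n$ has $O(\ln^{2d}n)$ elements, it suffices to bound the risk for a single $k\in\mathcal K_n$.

$\mathbf 2^0.$ *Pointwise error.* Put
$$U_k=\mathbf 1_S\sqrt{\lambda\sigma_k^2/n}+\lambda b_k/n,\qquad u_k=|f_k|\wedge U_k.$$
Fix the pilot sample and $x\in S$. Apply Bernstein's inequality to $M_k(Z_i-x)$ and to its square. With probability at least $1-4e^{-\lambda}$,
$$|\hat f_k-\mathbb E_f\hat f_k|\le\sqrt{\frac{2\lambda\sigma_k^2}n}+\frac{2\lambda b_k}{3n},\qquad|\hat\sigma_k^2-\sigma_k^2|\le\frac{\sigma_k^2}2+\frac{4\lambda b_k^2}{3n}.$$
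On this event (K1) gives $|\hat f_k-f_k|\le\hat U_k\le CU_k$. The error of the thresholded term is then at most $3(|f_k|\wedge\hat U_k)\le Cu_k$.

Off this event the error is at most $Cb_k\le e^{C\ln^2n}$, by (K3). Since $\lambda=\ln^3n$ and $|S|\le Cn^{d+1}$, the contribution of the complement to the risk is smaller than any power of $1/n$.

For $x\notin S$ the error is $|f_k(x)|$. Let $n$ be so large that $G(B(0,n))\ge1/2$. There are two cases.

- If $\int_{B(x,n)}f\ge2\lambda/n$, then $\mathbb P(x\notin S)\le e^{-\lambda}$. Such points contribute at most $e^{-\lambda}\|f_k\|_p^p$ to the $p$-th power of the risk.
- Otherwise, the bound $|K_k(y)|\le CV_h^{-1}(1+|y|)^{-1}$ gives $|f_k(x)|\le C\lambda/(nV_h)$. Hence $|f_k(x)|\le Cu_k(x)$.

It remains to bound $\|u_k\|_p$ uniformly in the pilot sample.

$\mathbf 3^0.$ *Level sets.* Let $v>0$ be such that the set $\{u_k>v\}$ has measure $W>0$, and put $W'=W\vee V_h$. By (4.1) and Chebyshev's inequality, there is a constant $C_1\ge1$ such that $A=v/C_1$ satisfies
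$$A\le1,\qquad AW'\le1,\qquad A(W')^{1/r_j}\le h_j^{\beta_j},\quad j=1,\dots,d.\tag{4.3}$$
We claim that
$$v^2\max\{Wh^{2\mu+1},h^{2\gamma+1}\}\le C\lambda\mathsf c_n/n.\tag{4.4}$$
If $v\le2\lambda b_k/n$, then (K3) gives $vh^{2\gamma+1}\le2\lambda\mathsf c_n/n$. In that case (4.4) follows from $v\max\{1,W\}\le C_1$ and $h^{2\mu+1}\le h^{2\gamma+1}$. If $v>2\lambda b_k/n$, the level set lies in $S\cap\{\sigma_k^2>nv^2/(4\lambda)\}$, and (4.4) follows from (K2) and (K3).

Since $V_hh^{2\mu+1}\le h^{2\gamma+1}$, we may replace $W$ by $W'$ in (4.4). By (4.3), the bandwidth attached to $(A,W')$ is coordinatewise at most $h$. The pair is therefore admissible, and $I(A,W')\le C\lambda\mathsf c_n/n$. With $\rho=\rho(\mu,\gamma)$, Lemma 1 gives
$$v^pW\le C(\lambda\mathsf c_n/n)^{p\rho}.$$

Integrate over the levels between $v_0=n^{-p\rho/(p-1)}$ and $C_1$, and use $\|f_k\|_1\le C$ below $v_0$:
$$\|u_k\|_p^p\le Cv_0^{p-1}+C(\lambda\mathsf c_n/n)^{p\rho}\ln(C_1/v_0)\le(\ln n)^Cn^{-p\rho}.$$
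This proves the proposition. ∎

## 5. Appendix

### 5.1. Proof of Lemma 1

For $A<1$ write $W=A^{-\xi}$, so that $h_j=A^{e_j(\xi)}$. The pair is admissible exactly when $\xi\in\Xi$, and then
$$I(A,W)=A^{D(\xi)},\qquad AW^{1/p}=A^{1-\xi/p}.$$
Both powers of $A$ are positive, so the supremum over these pairs is $\delta^{\rho(\mu,\gamma)}$. Decreasing $A$ preserves admissibility and decreases $I$. Hence pairs with $A=1$ do not change the supremum. ∎

### 5.2. Proof of Lemma 2

Take the $y_l$ independent with law $\mathcal N(0,R^2\mathrm{Id})$. For each nonzero integer vector $c$, we have $\mathbb P(|\sum_lc_ly_l|<N)\le CN/R$. There are at most $(2N+1)^{4J}$ vectors to consider, so the first property fails with probability $O(1/N)$.

With probability tending to one, $\max_l|y_l|\le RN$. Both functions of $t$ in the second property are then $RN$-Lipschitz. Take a net in $T$ of mesh $R^{-1}N^{-2}$, whose size is polynomial in $N$. At each point of the net, Hoeffding's inequality bounds the probability of a deviation above $N^{-1/3}/2$ by $Ce^{-cN^{1/3}}$. A union bound finishes the proof. ∎

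### 5.3. Proof of Lemma 3

$\mathbf 1^0.$ *The random phase.* Put $I_0=[-1,1]$ and $I_m=\{2^{m-1}\le|t|\le2^m\}$ for $m\ge1$. For each $k\ne0$, tile $\prod_jI_{k_j}$ by closed dyadic cubes of side $1/R_k$. The resulting family of cubes $\Pi$ is symmetric about the origin and covers $\{|t|_\infty\ge1\}$.

Fix an even smooth function $\chi$, equal to 1 on $[-\frac12,\frac12]^d$ and supported in $[-1,1]^d$. Let $\chi_\Pi$ be its rescaled copy that equals 1 on $\Pi$ and is supported in the concentric double of $\Pi$.

Since $R_k\ge8$, a doubled cube meeting the support of $\eta_k$ comes from an index $k'$ with $\max_j|k_j-k'_j|\le2$. For such indices $R_{k'}$ and $R_k$ are comparable. Consequently the doubled cubes have bounded overlap, and at most $CR_k^d/V_h$ of them meet the support of $\eta_k$.

For each pair $\{\Pi,-\Pi\}$ take an independent variable $\zeta_\Pi=-\zeta_{-\Pi}$, uniform on $[-\pi,\pi]$. Put
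$$\varphi=\sum_\Pi\zeta_\Pi\chi_\Pi.$$
Every realization is odd, vanishes on $[-\frac34,\frac34]^d$ and satisfies the stated derivative bounds. Thus $F=\eta_k\vartheta^{\pm1}e^{i\varphi}$ satisfies
$$|\partial^{\mathbf m}F|\le C_{\mathbf m}h^{\pm\mu}R_k^{|\mathbf m|}.\tag{5.1}$$
This already gives (3.5) for $k=0$.

$\mathbf 2^0.$ *Moments.* Let $k\ne0$, and write $\Psi=\Psi_k^\pm$, $R=R_k$ and $\sigma=h^{\pm\mu}(V_hR^d)^{-1/2}$. Every $t$ in the support of $\eta_k$ belongs to some cube $\Pi$. There $\chi_\Pi(t)=1$ and $\chi_{-\Pi}(t)=0$, so $\mathbb Ee^{i\varphi(t)}=0$. Hence $\mathbb E\Psi\equiv0$.

Up to a unimodular constant, $x^{\mathbf m}\Psi(x)$ is the inverse Fourier transform of $\partial^{\mathbf m}F$. By (5.1), changing one of the independent variables changes it by at most $Ch^{\pm\mu}R^{|\mathbf m|-d}$. Only $CR^d/V_h$ variables matter. McDiarmid's inequality therefore gives, for all $\ell\ge1$,
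$$\big(\mathbb E|x^{\mathbf m}\Psi(x)|^\ell\big)^{1/\ell}\le C_{\mathbf m}\sqrt\ell\,\sigma R^{|\mathbf m|}.$$
Using this for multi-indices of order up to $\lceil sd\rceil+d+1$, we gain a factor $(1+|x|/R)^{-d-1}$ on the right whenever $|\mathbf m|\le\lceil sd\rceil$. Integration in $x$ then yields
$$\mathbb E\|x^{\mathbf m}\Psi\|_\ell^\ell\le CR^d\big(C\sqrt\ell\,\sigma R^{|\mathbf m|}\big)^\ell.$$

$\mathbf 3^0.$ *Uniform bound.* Take $\ell=1+|k|$, so that $R^d\le C^\ell$ and $V_h^{-1/\ell}\le2$. The spectrum of $x^{\mathbf m}\Psi$ lies in the support of $\eta_k$. By (4.2) and Markov's inequality,
$$\mathbb P\big(\|x^{\mathbf m}\Psi\|_\infty>C_2\sqrt\ell\,\sigma R^{|\mathbf m|}\big)\le(C/C_2)^{1+|k|}.$$
For large $C_2$, the sum of these probabilities over $k\ne0$, $|\mathbf m|\le\lceil sd\rceil$ and both signs is less than one. Any realization outside all these events satisfies (3.5). All constants are uniform in $\nu\in[0,\nu_s]$. ∎

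## References

Belomestny, D. and Goldenshluger, A. (2021). Density deconvolution under general assumptions on the distribution of measurement errors. *Ann. Statist.* **49**, 615–649.

Carroll, R. J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. *J. Amer. Statist. Assoc.* **83**, 1184–1186.

Comte, F. and Lacour, C. (2013). Anisotropic adaptive kernel deconvolution. *Ann. Inst. H. Poincaré Probab. Statist.* **49**, 569–609.

Erdős, P. and Rényi, A. (1960). Additive properties of random sequences of positive integers. *Acta Arith.* **6**, 83–110.

Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. *Ann. Statist.* **19**, 1257–1272.

Goldenshluger, A. and Lepski, O. (2014). On adaptive minimax density estimation on $\mathbb R^d$. *Probab. Theory Related Fields* **159**, 479–543.

Hall, P. and Meister, A. (2007). A ridge-parameter approach to deconvolution. *Ann. Statist.* **35**, 1535–1558.

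Hesse, C. H. (1995). Deconvolving a density from partially contaminated observations. *J. Multivariate Anal.* **55**, 246–260.

Lepski, O. V. and Willer, T. (2017a). Lower bounds in the convolution structure density model. *Bernoulli* **23**, 884–926.

Lepski, O. V. and Willer, T. (2017b). Estimation in the convolution structure density model. Part I: oracle inequalities. arXiv:1704.04418.

Lepski, O. V. and Willer, T. (2017c). Estimation in the convolution structure density model. Part II: adaptation over the scale of anisotropic classes. arXiv:1704.04420.

Meister, A. (2009). *Deconvolution Problems in Nonparametric Statistics.* Springer.

Rebelles, G. (2016). Structural adaptive deconvolution under $\mathbb L_p$-losses. *Math. Methods Statist.* **25**, 26–53.

Reynaud-Bouret, P., Rivoirard, V. and Tuleau-Malot, C. (2011). Adaptive density estimation: a curse of support? *J. Statist. Plann. Inference* **141**, 115–139.

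Salem, R. and Zygmund, A. (1954). Some properties of trigonometric series whose terms have random signs. *Acta Math.* **91**, 245–301.

Scricciolo, C. (2026). Adaptive minimax multivariate $L^1$-deconvolution: harmonic-mean rates under noise filtering, and a 1-Wasserstein equivalence. arXiv:2610.11760.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

Zhang, C.-H. (1990). Fourier methods for estimating mixing densities and distributions. *Ann. Statist.* **18**, 806–831.
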